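\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}

\newcommand{\DCF}{\textsc{DCF}}
\newcommand{\DCWD}{\textsc{DCWD}}
\newcommand{\type}{\operatorname{type}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\title{Diverse Committees as Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bredereck, Faliszewski, Igarashi, Lackner, and Skowron showed that a committee of maximum total weight can be found in polynomial time when lower and upper quotas are imposed on two hierarchies of candidate attributes. We give a short proof of this theorem, including its running-time bounds. We write down one square matrix whose cheapest permutation is an optimal committee: each elected candidate forms a cycle with its attributes, and each rejected candidate is a fixed point. The proof uses no matroids, network flows, or linear programming. The only algorithm that we take for granted is Dijkstra's.
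\end{abstract}

\section{Introduction}

We consider elections in which a committee should score as well as possible while meeting quotas on the attributes of its members.

Suppose that an academy is appointing a prize jury. Every nominee has a score. The statutes bound the number of jurors from each continent and each country, both from below and from above, and they do the same for each discipline and each subfield. Countries lie within continents and subfields lie within disciplines, but geography and expertise may overlap in any way. The quotas thus form two hierarchies.

Bredereck et al.~\cite{BFILS} proved that the best such jury can be computed in polynomial time, whereas with three hierarchies it is NP-hard to decide whether any admissible jury exists. The two-hierarchy theorem (Theorem~9 of the arXiv version, completed in Theorem~14 there) is their central exact algorithmic result, and it is the one that we reprove. Their proof goes through weighted matroid intersection. The simplest alternative that we know of builds a network from two trees and invokes an algorithm for minimum-cost circulations with lower bounds (see Section~\ref{sec:related}).

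Our proof starts by listing the attributes of a nominee from general to specific in the first hierarchy, and from specific to general in the second:
\[
\text{jury seat}\to\text{Europe}\to\text{France}\to\text{Marie}\to\text{physics}\to\text{science}\to\text{jury seat}.
\]
We give each attribute as many tokens as its upper quota allows. A juror takes one token for each of her attributes and arranges them in a cycle, and unused tokens stay where they are. A jury is then a permutation of the tokens, and a lower quota says only that certain tokens must move. This has the following consequences.
\begin{enumerate}
\item The whole problem becomes a single instance of the assignment problem. Lower quotas, upper quotas, the committee size, feasibility, and optimality are all handled by one matrix.
\item The algorithmic part of the proof shrinks to the Hungarian method, which we prove in full. The assignment problem is itself a special case of the theorem, so every proof has to solve it in some way.
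\item One running-time bound covers both feasibility and optimization, and it implies both bounds of Bredereck et al.
\end{enumerate}
Table~\ref{table} compares the three proofs.

\section{The Model}

We use the model of Bredereck et al.~\cite{BFILS} and recall the part that the theorem concerns.

\paragraph{Label Structures}
There is a set $C$ of candidates and a set $L$ of labels. For each label $\ell$, the input lists the set $C_\ell\subseteq C$ of candidates who have it. The labeling is \emph{$2$-laminar} if it comes with a partition of $L$ into $L_1$ and $L_2$ such that, for any two labels $x,y$ in the same part, $C_x$ and $C_y$ are disjoint or one contains the other.

\paragraph{Diversity Specifications}
\emph{Interval constraints} consist of integers $b_1(\ell)$ and $b_2(\ell)$ for each label $\ell$. Given a committee size $k$, we call $W\subseteq C$ a \emph{feasible committee} if $|W|=k$ and
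\[
b_1(\ell)\le |W\cap C_\ell|\le b_2(\ell)\qquad\text{for all }\ell\in L.
\]

\paragraph{Objective Functions}
An objective function $f$ is \emph{separable} if it is given by real weights $w_c$ through $f(W)=\sum_{c\in W}w_c$.

\begin{definition}
\textsc{Diverse Committee Feasibility} (\DCF) asks whether a feasible committee exists. \textsc{Diverse Committee Winner Determination} (\DCWD) asks for a feasible committee that maximizes $f$, if there is one.
\end{definition}

As usual, additions, subtractions, and comparisons take unit time. To exclude trivial cases, let $1\le k\le|C|$ and $L\neq\emptyset$. We may assume that $0\le b_1(\ell)\le b_2(\ell)\le k$: intersect each interval with $[0,k]$, and reject if the result is empty. We may also assume that the weights are nonnegative, because adding a constant to all of them affects all size-$k$ committees equally.

\section{Separable Objective Functions}

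\begin{theorem}\label{thm:main}
For interval constraints, a $2$-laminar labeling, and a separable objective function, both \DCF{} and \DCWD{} can be solved in $O(|C|^3+k^3|C|^2|L|)$ time.
\end{theorem}

The bounds of Bredereck et al.\ are $O(k^2|C|^3|L|)$ for \DCF{} and $O(k|C|^3+k^3|C|^2|L|)$ for \DCWD{}. Since $1\le k\le|C|$, Theorem~\ref{thm:main} implies both. Its proof rests on three lemmas.

\paragraph{Routes}
Add a \emph{root} label $r$, with $C_r=C$ and $b_1(r)=b_2(r)=k$. Also regard each candidate $c$ as a label, with $C_c=\{c\}$, $b_1(c)=0$, and $b_2(c)=1$. A set $W$ is then a feasible committee exactly if $b_1(x)\le|W\cap C_x|\le b_2(x)$ for every label $x$, old or new. Fix the following order of the labels, breaking ties arbitrarily:
\[
r,\qquad L_1\text{ by decreasing }|C_x|,\qquad C,\qquad L_2\text{ by increasing }|C_x|.
\]
The \emph{route} of a candidate lists its labels in this order and then returns to $r$. We write $x\to y$ if $y$ comes directly after $x$ on some route. Every step $x\to y$ with $y\ne r$ goes forward in the order, and $x\to x$ never holds.

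The first lemma says that one cannot switch from one route to another midway. It is where laminarity enters the reduction.

\begin{lemma}\label{lem:route}
Every sequence $r\to x_1\to\dots\to x_p\to r$ in which no $x_i$ equals $r$ is the route of a candidate.
\end{lemma}

\begin{proof}
If $x$ comes before $y\in L_1\cup C$ on some route, then $C_x$ meets $C_y$ and $|C_x|\ge|C_y|$, so $C_x\supseteq C_y$ by laminarity (or trivially, if $x=r$ or $y\in C$). Thus all routes through $y$ agree up to $y$, and $y$ has at most one predecessor under $\to$. Symmetrically, each $y\in C\cup L_2$ has at most one successor.

Every route contains a candidate, so steps from $\{r\}\cup L_1$ lead only into $L_1\cup C$. Hence our sequence contains a candidate $c$. Read backward or forward from $c$, it has no choice but to follow the route of $c$ until it reaches $r$.
\end{proof}

\paragraph{Permutations}
For every label $x$, create $b_2(x)$ \emph{tokens} of type $x$. Call $b_1(x)$ of them \emph{mandatory} and the others \emph{optional}. In particular, each candidate has a single token, which is optional. A permutation $\pi$ of the tokens is \emph{legal} if every token $t$ satisfies
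\[
\type(t)\to\type(\pi(t)),\qquad\text{or}\qquad t\text{ is optional and }\pi(t)=t.
\]
Let $W(\pi)$ be the set of candidates whose tokens $\pi$ moves.

\begin{lemma}\label{lem:perm}
The feasible committees are exactly the sets $W(\pi)$ for legal permutations $\pi$.
\end{lemma}

\begin{proof}
Let $W$ be feasible. For each label $x$, hand one token of type $x$ to each member of $W\cap C_x$, starting with the mandatory tokens. By the upper bound there are enough tokens, and by the lower bound only optional ones are left over. Arrange the tokens of each member in a cycle that follows its route, and fix the remaining tokens. This permutation $\pi$ is legal, and $W(\pi)=W$.

Conversely, let $\pi$ be legal. Each cycle of moved tokens contains a root token, because it cannot go forward forever. Cut these cycles just before every root token. By Lemma~\ref{lem:route}, each piece consists of one token for each label of some candidate, and so there is exactly one piece for each member of $W(\pi)$. Thus $\pi$ moves exactly $|W(\pi)\cap C_x|$ tokens of type $x$. It moves all $b_1(x)$ mandatory ones, and there are only $b_2(x)$ in total, so $W(\pi)$ is feasible.
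\end{proof}

\begin{example}
Let $C=\{c_1,c_2,c_3,c_4\}$ and $k=2$. The first hierarchy has labels $E$ (Europe) and $F$ (France), and the second has $S$ (science) and $P$ (physics). Suppose that the routes are
\[
(r,E,F,c_1,r),\quad (r,E,F,c_2,P,S,r),\quad (r,E,c_3,S,r),\quad (r,c_4,P,S,r).
\]
Let $E$ and $S$ have the interval $[1,2]$, with mandatory tokens $E_1$ and $S_1$, and let $F$ and $P$ have the interval $[0,1]$. The committee $\{c_1,c_4\}$ is represented by the permutation $(r_1\,E_1\,F_1\,c_1)(r_2\,c_4\,P_1\,S_1)$, which fixes $E_2$, $S_2$, $c_2$, and $c_3$. The single cycle $(r_1\,E_1\,F_1\,c_1\,r_2\,c_4\,P_1\,S_1)$ is also legal, and it is cut into the same two pieces.
\end{example}

\paragraph{Cheapest Permutations}
The \emph{cost} of a permutation $\pi$ in a square matrix $A$ is $\sum_t A(t,\pi(t))$. The next lemma is Kuhn's Hungarian method~\cite{Kuhn}, in the shortest-path form of Tomizawa~\cite{Tomizawa} and of Edmonds and Karp~\cite{EK}. We include the classical proof. It uses Dijkstra's algorithm~\cite{Dijkstra}, which computes distances and shortest paths from a given set of sources in $O(n^2)$ time, in any $n$-vertex digraph with nonnegative arc lengths.

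\begin{lemma}\label{lem:assign}
A cheapest permutation in a nonnegative $N\times N$ matrix $A$ can be found in $O(N^3)$ time.
\end{lemma}

\begin{proof}
Adding a constant to a row or a column changes all costs equally. We use such changes, keeping $A$ nonnegative, to grow a matching $M$ of rows to columns that uses only zero entries. We start with $M=\emptyset$. Once $|M|=N$, it is a cheapest permutation.

Suppose that $|M|<N$. Draw an arc of length $A(s,t)$ from each row $s$ to each column $t$, and an arc of length $0$ from each matched column to its row. Compute the distances $d$ from the set of unmatched rows, all of which are finite, and a shortest path $P$ from this set to an unmatched column. Replace each entry $A(s,t)$ by $A(s,t)+d(s)-d(t)$. The new entries are nonnegative by the triangle inequality. They are zero along $P$, since $P$ is a shortest path. They are zero on $M$, since a matched row $s$ can be entered only from its column $t$, which gives $d(s)=d(t)$. The path $P$ alternates between entries outside and inside $M$, and both of its ends are unmatched, so exchanging along $P$ enlarges $M$ by one. There are $N$ rounds, and each takes $O(N^2)$ time.
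\end{proof}

The theorem follows by putting the weights on the diagonal.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Index the rows and columns of a matrix by the tokens, and set
\[
A(s,t)=
\begin{cases}
w_c & \text{if $s=t$ is the token of candidate $c$,}\\
0 & \text{if $s=t$ is any other optional token, or $\type(s)\to\type(t)$,}\\
f(C)+1 & \text{otherwise.}
\end{cases}
\]
A legal permutation $\pi$ costs $f(C)-f(W(\pi))\le f(C)$, and every other permutation costs more than $f(C)$. Compute a cheapest permutation $\pi$ by Lemma~\ref{lem:assign}. By Lemma~\ref{lem:perm}, if $\pi$ is not legal, then there is no feasible committee, and if it is legal, then $W(\pi)$ is an optimal one. This solves both problems (for \DCF{}, take all weights to be zero). There are at most $|C|+k(|L|+1)$ tokens, so building $A$ and finding $\pi$ takes $O(|C|^3+k^3|L|^3)$ time.

To obtain the stated bound, first merge any labels of the same $L_i$ that have the same candidates. Intersect their intervals, and reject if an intersection is empty. At most $2|C|$ labels of each $L_i$ remain, because distinct nonempty sets of a laminar family are nodes of a tree with $|C|$ leaves in which every inner node branches. Comparing each label with those kept so far therefore takes $O(|C|^2|L|)$ time in total. The number $h$ of remaining labels is at most $\min\{|L|,4|C|\}$, so $k^3h^3\le16k^3|C|^2|L|$.
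\end{proof}

Some form of Lemma~\ref{lem:assign} is unavoidable. Given an $n\times n$ matrix, let the candidates be its cells, weighted by the negated entries. Let $L_1$ be the rows and $L_2$ the columns, each with the interval $[1,1]$, and let $k=n$. The optimal committees are then exactly the cheapest permutations. Everything that Theorem~\ref{thm:main} adds to this special case comes from Lemmas~\ref{lem:route} and~\ref{lem:perm}.

\section{Related Work}\label{sec:related}

Bredereck et al.~\cite{BFILS} use a result of Yokoi~\cite{Yokoi} to view the committees allowed by one hierarchy as the bases of a matroid. They then run the matroid intersection algorithms of Edmonds~\cite{Edmonds79} and Frank~\cite{Frank}, maintaining two auxiliary bases in order to answer independence queries. Celis, Huang, and Vishnoi~\cite{CHV} independently introduced a similar model, and gave an exact algorithm for the SNTV rule when each candidate has at most two labels.

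The closest earlier argument is the network one. Edmonds~\cite{Edmonds70} showed that the incidence matrix of two laminar families is totally unimodular, and Budish, Che, Kojima, and Milgrom~\cite{BCKM} developed this structure for allocation problems with floors and ceilings. In the associated network, flow descends one tree of labels, crosses an arc that represents a candidate, and ascends the other tree. Nasre, Nimbhorkar, and Pulath~\cite{NNP} spell out such a network for matchings with laminar upper quotas, and Panda, Sharma, Louis, and Nimbhorkar~\cite{PSLN} use a related one for group-fair matchings. With lower bounds and costs on its arcs, this network proves the theorem, and our routes are its source--sink paths.

Our other ingredients also have precedents. Replacing a capacity by copies is standard in matching theory~\cite{Tutte}. Letting an unused vertex be matched to itself is the device by which Ingleton and Piff~\cite{IP} turn disjoint paths into matchings. Finkelstein showed that laminar matroids are gammoids (see Fife and Oxley~\cite{FO}). Reductions of matroid parity to non-bipartite matching are known for gammoids~\cite{TLV} and for laminar matroids~\cite{KLM}. Indeed, our matrix could be derived by applying such transformations to the network. What we contribute is the direct encoding and its verification, which make both the network and the transformations unnecessary.

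If an algorithm for minimum-cost circulations is granted, then the network reduction is about as short as Lemmas~\ref{lem:route} and~\ref{lem:perm}, and good flow algorithms are faster than ours. The saving lies in what has to be proved behind the reduction. The network argument needs a strongly polynomial algorithm that returns an optimal integral circulation subject to capacities and lower bounds, or detects that none exists. Ours needs only Lemma~\ref{lem:assign}, in which there are no capacities or lower bounds and every permutation is a solution.

\begin{table}[t]
\centering
\small
\begin{tabular}{lll}
\toprule
Proof & A committee is & Algorithm required\\
\midrule
Bredereck et al. & a common basis & weighted matroid intersection, with oracles\\
Two-tree network & an integral circulation & minimum-cost circulation, with lower bounds\\
This paper & a permutation & assignment (Lemma~\ref{lem:assign})\\
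\bottomrule
\end{tabular}
\caption{Three proofs of the theorem on $2$-laminar interval constraints.}
\label{table}
\end{table}

\section{Conclusion}

Electing an optimal committee under interval constraints on two hierarchies amounts to finding a cheapest permutation in one explicit matrix. The encoding also shows where the number two comes from: one hierarchy fits before the candidate on its route, and one fits after it. Our matrix may have order $\Theta(|C|+k|L|)$, and it would be interesting to know whether an equally simple matrix of order $O(|C|)$ exists.

\begin{thebibliography}{99}

\bibitem{BFILS} R.~Bredereck, P.~Faliszewski, A.~Igarashi, M.~Lackner, and P.~Skowron. Multiwinner elections with diversity constraints. In \emph{Proceedings of AAAI}, 2018. arXiv:1711.06527.

\bibitem{BCKM} E.~Budish, Y.-K.~Che, F.~Kojima, and P.~Milgrom. Designing random allocation mechanisms: Theory and applications. \emph{American Economic Review}, 103(2):585--623, 2013.

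\bibitem{CHV} L.~E.~Celis, L.~Huang, and N.~K.~Vishnoi. Multiwinner voting with fairness constraints. In \emph{Proceedings of IJCAI}, 2018. arXiv:1710.10057.

\bibitem{Dijkstra} E.~W.~Dijkstra. A note on two problems in connexion with graphs. \emph{Numerische Mathematik}, 1:269--271, 1959.

\bibitem{Edmonds70} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem{Edmonds79} J.~Edmonds. Matroid intersection. \emph{Annals of Discrete Mathematics}, 4:39--49, 1979.

\bibitem{EK} J.~Edmonds and R.~M.~Karp. Theoretical improvements in algorithmic efficiency for network flow problems. \emph{Journal of the ACM}, 19(2):248--264, 1972.

\bibitem{FO} T.~Fife and J.~Oxley. Laminar matroids. \emph{European Journal of Combinatorics}, 62, 2017. arXiv:1606.08354.

\bibitem{Frank} A.~Frank. A weighted matroid intersection algorithm. \emph{Journal of Algorithms}, 2:328--336, 1981.

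\bibitem{IP} A.~W.~Ingleton and M.~J.~Piff. Gammoids and transversal matroids. \emph{Journal of Combinatorial Theory, Series B}, 15:51--68, 1973.

\bibitem{KLM} K.~Kaparis, A.~N.~Letchford, and I.~Mourtos. On matroid parity and matching polytopes. \emph{Discrete Applied Mathematics}, 284, 2020.

\bibitem{Kuhn} H.~W.~Kuhn. The Hungarian method for the assignment problem. \emph{Naval Research Logistics Quarterly}, 2:83--97, 1955.

\bibitem{NNP} M.~Nasre, P.~Nimbhorkar, and N.~Pulath. Dichotomy results for classified rank-maximal matchings and popular matchings. arXiv:1805.02851, 2018.

\bibitem{PSLN} A.~Panda, H.~Sharma, A.~Louis, and P.~Nimbhorkar. Group fair matchings using convex cost functions. arXiv:2508.12549, 2025.

\bibitem{Tomizawa} N.~Tomizawa. On some techniques useful for solution of transportation network problems. \emph{Networks}, 1:173--194, 1971.

\bibitem{TLV} P.~Tong, E.~L.~Lawler, and V.~V.~Vazirani. Solving the weighted parity problem for gammoids by reduction to graphic matching. In \emph{Progress in Combinatorial Optimization}. Academic Press, 1984.

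\bibitem{Tutte} W.~T.~Tutte. A short proof of the factor theorem for finite graphs. \emph{Canadian Journal of Mathematics}, 6:347--352, 1954.

\bibitem{Yokoi} Y.~Yokoi. A generalized polymatroid approach to stable matchings with lower quotas. \emph{Mathematics of Operations Research}, 42(1):238--255, 2017.

\end{thebibliography}

\end{document}
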